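# Instability of the Abstract Rayleigh–Taylor Problem: a Proof by Convergent Series

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the theorem of Jiang, Jiang and Zhan that the abstract Rayleigh–Taylor problem for stratified viscous fluids is nonlinearly unstable in the $L^1$-norm. One exact solution, which tends to the equilibrium as $t\to-\infty$, is constructed as a convergent series whose coefficients solve ordinary differential equations. Its time translates are the required unstable solutions, and their initial data are automatically compatible. Uniqueness follows from one energy estimate. Surface tension, elasticity and the magnetic field are treated together.

## 1. Introduction

A heavy fluid resting on a lighter one releases potential energy when the interface between them is disturbed. The resulting growth of small perturbations is the Rayleigh–Taylor (RT) instability [15, 17]. Surface tension, elasticity and magnetic fields oppose this growth and may suppress it.

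For continuous density profiles, nonlinear RT instability was proved by Hwang–Guo [9] without viscosity and by Jiang–Jiang [10] with viscosity. For two viscous fluids with a free interface, see Prüss–Simonett [14], Wang–Tice [18] and Wilke [19]. Jiang–Jiang–Zhan [11] obtained instability in the $L^1$-norm for a Lagrangian model that covers pure, viscoelastic and non-resistive magnetohydrodynamic (MHD) fluids. This article gives a simpler proof of their main result, [11, Theorem 1.1].

Their abstract RT (ART) problem, for a displacement $\eta$, a velocity $u$ and a pressure $q$, is

$$
\begin{cases}
\eta_t=u,\quad \rho u_t+\operatorname{div}_{\mathcal A}\mathcal S_{\mathcal A}=\partial_{\bar M}^2\eta,\quad \operatorname{div}_{\mathcal A}u=0&\text{in }\Omega,\\
[\![(\mathcal S_{\mathcal A}-g\rho\eta_3I)\mathcal Ae_3-\bar M_3\partial_{\bar M}\eta]\!]=\vartheta H\mathcal Ae_3,\quad [\![\eta]\!]=[\![u]\!]=0&\text{on }\Sigma,\\
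\eta=u=0&\text{on }\Sigma_-^+,
\end{cases}\tag{1.1}
$$

with initial data $(\eta^0,u^0)$. The notation is as follows.

(1) *Domains.* $\mathbb T$ is the two-dimensional torus with periods $2\pi L_1$ and $2\pi L_2$, and $y=(y_{\rm h},y_3)$. We set $J=(-l,0)\cup(0,\tau)$, $\Omega=\mathbb T\times J$, $\Sigma=\mathbb T\times\{0\}$ and $\Sigma_-^+=\mathbb T\times\{-l,\tau\}$. The jump $[\![\cdot]\!]$ is the upper trace on $\Sigma$ minus the lower one.

(2) *Parameters.* The functions $\rho>0$, $\mu>0$ and $\kappa\ge0$ are constant in each layer, and $[\![\rho]\!]>0$. The quantities $g>0$, $\vartheta\ge0$ and $\bar M\in\mathbb R^3$ are constants.

(3) *Operators.* We write $(\nabla w)_{ij}=\partial_jw_i$, take the divergence of a matrix row by row, and sum over repeated indices. With $\zeta=y+\eta$ and $\mathcal A=(\nabla\zeta)^{-\rm T}$,

$$
\operatorname{div}_{\mathcal A}w=\mathcal A:\nabla w,\qquad \mathbb D_{\mathcal A}w=\nabla w\,\mathcal A^{\rm T}+\mathcal A\nabla w^{\rm T},\qquad \mathbb D=\mathbb D_I,\qquad \partial_{\bar M}=\bar M\cdot\nabla,
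$$

$$
\mathcal S_{\mathcal A}=qI-\mu\mathbb D_{\mathcal A}u-\kappa\rho(\mathbb D\eta+\nabla\eta\nabla\eta^{\rm T}).
$$

(4) *Curvature.* Let $\nu$ be the unit vector along $\partial_1\zeta\times\partial_2\zeta$, and let $(\gamma^{ij})$ be the inverse of $(\partial_i\zeta\cdot\partial_j\zeta)_{i,j\le2}$. Then $H=\gamma^{ij}\nu\cdot\partial_i\partial_j\eta$.

(5) *Spaces.* $H^m=H^m(\Omega)$ is taken layer by layer and has norm $\|\cdot\|_m$. The norm of $H^s(\Sigma)$ is $|\cdot|_s$. The subspace $H^m_0$ consists of functions that have no jump on $\Sigma$ and vanish on $\Sigma_-^+$, and $H^m_\sigma$ consists of its divergence-free fields. The space $H^1_{\sigma,\vartheta}$ is $H^1_\sigma$, with the extra condition $w_3|_\Sigma\in H^1(\Sigma)$ if $\vartheta>0$. Constants in $\lesssim$ depend only on the domain and the parameters.

(6) *Admissible displacements.* Following [11], $H^{m,1}_{0,*}$ is the set of $\eta\in H^m_0$ whose periodic lifts have these properties:

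- $\det\nabla\zeta=1$, and $\zeta$ is a homeomorphism of $\mathbb R^2\times[-l,\tau]$ and a $C^1$-diffeomorphism of each open layer onto its image.
- $\zeta_{\rm h}(\cdot,0)$ is a $C^1$-diffeomorphism of $\mathbb R^2$ with Jacobian at least $1/2$.
- Let $\mathcal T^c=\{|y_i|<(2+c)\pi L_i,\ i=1,2\}$. The preimage of $\mathcal T^0$ under $\zeta_{\rm h}(\cdot,0)$ lies between $\mathcal T^{-1/2}$ and $\mathcal T^{1/2}$. The same holds for $\zeta$ and the cylinders $\mathcal T^c\times(-l,\tau)$.

A *strong solution* on $[0,T]$ is a solution of (1.1) with $(\eta,u)\in C^0([0,T],H^{3,1}_{0,*}\times H^2_0)$, $u_t\in L^2(0,T;L^2)$ and $q(t)\in H^1$ for almost every $t$.

Next we rewrite the problem. From now on $\mathcal A$ denotes the cofactor matrix of $\nabla\zeta$, which agrees with the definition above when $\det\nabla\zeta=1$. It is a quadratic polynomial in $\nabla\eta$, it satisfies $\operatorname{div}\mathcal A=0$, and $\mathcal Ae_3=\partial_1\zeta\times\partial_2\zeta$ has no jump. Put $\tilde{\mathcal A}=\mathcal A-I$ and

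$$
P=\big(\mu\mathbb D_{\mathcal A}u+\kappa\rho(\mathbb D\eta+\nabla\eta\nabla\eta^{\rm T})\big)\mathcal A+\partial_{\bar M}\eta\otimes\bar M,\qquad
P_0=\mathbb D(\mu u+\kappa\rho\eta)+\partial_{\bar M}\eta\otimes\bar M .
$$

Thus $P$ is a polynomial in $(\nabla\eta,\nabla u)$ with linear part $P_0$. The momentum, divergence and stress equations become

$$
\rho u_t+\operatorname{div}(q\mathcal A-P)=0,\qquad \mathcal A:\nabla u=0,\qquad [\![(q\mathcal A-P)e_3]\!]=(g[\![\rho]\!]\eta_3+\vartheta H)\mathcal Ae_3. \tag{1.2}
$$

Equivalently,

$$
\begin{gathered}
\rho u_t+\nabla q-\operatorname{div}P_0=f,\qquad \operatorname{div}u=\operatorname{div}G,\\
[\![qe_3-P_0e_3]\!]-(g[\![\rho]\!]\eta_3+\vartheta\Delta_{\rm h}\eta_3)e_3=h,
\end{gathered}\tag{1.3}
$$

where

$$
\begin{aligned}
&f=\operatorname{div}(P-P_0)-\tilde{\mathcal A}\nabla q,\qquad G=-\tilde{\mathcal A}^{\rm T}u,\qquad \operatorname{div}G=-\tilde{\mathcal A}:\nabla u,\\
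&h=[\![(P-P_0)e_3]\!]+(g[\![\rho]\!]\eta_3+\vartheta H-[\![q]\!])\tilde{\mathcal A}e_3+\vartheta(H-\Delta_{\rm h}\eta_3)e_3 .
\end{aligned}\tag{1.4}
$$

Finally, the potential energy is

$$
E(w)=\tfrac12\|\sqrt{\kappa\rho}\,\mathbb Dw\|_0^2+\|\partial_{\bar M}w\|_0^2+\vartheta|\nabla_{\rm h}w_3|_0^2-g[\![\rho]\!]|w_3|_0^2 .
$$

**Theorem 1.1** (Jiang–Jiang–Zhan). *Suppose that $E(w)<0$ for some $w\in H^1_{\sigma,\vartheta}$. Then there are positive constants $\Lambda,m_0,\epsilon,\delta_0$ and a triple $(\tilde\eta^0,\tilde u^0,\tilde q^0)\in H^4_\sigma\times H^4_\sigma\times H^3$ such that the following hold for every $\delta\in(0,\delta_0)$.*

*(1) There is $(\eta^{\rm r},u^{\rm r},q^{\rm r})$, bounded in $H^4_0\times H^4_0\times H^3$ uniformly in $\delta$, such that*

$$
(\eta^0,u^0,q^0):=\delta(\tilde\eta^0,\tilde u^0,\tilde q^0)+\delta^2(\eta^{\rm r},u^{\rm r},q^{\rm r})
$$

*has $\eta^0\in H^{4,1}_{0,*}$ and satisfies the compatibility conditions, that is, the divergence and stress conditions in (1.1).*

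*(2) For some $T>T^\delta:=\Lambda^{-1}\ln\frac{8\epsilon}{m_0\delta}>0$, the ART problem has a unique strong solution $(\eta,u)$ on $[0,T]$ with data $(\eta^0,u^0)$. The pressure is unique up to a constant at each time. It can be chosen so that $q(0)=q^0$ and $(\eta,u,q)\in C^\infty([0,T],H^4\times H^4\times H^3)$.*

*(3) Let $\chi=\eta$ or $u$. At time $T^\delta$, the $L^1(\Sigma)$-norm of $\chi_3$ and the $L^1(\Omega)$-norms of*

$$
\chi_3,\quad \partial_3\chi_3,\quad \chi_{\rm h},\quad \partial_3\chi_{\rm h},\quad \operatorname{div}_{\rm h}\chi_{\rm h},\quad \mathcal A_{3i}\partial_i\chi_3,\quad \mathcal A_{3i}\partial_i\chi_{\rm h},\quad \mathcal A_{1i}\partial_i\chi_1+\mathcal A_{2i}\partial_i\chi_2
$$

*are all at least $4\epsilon$. If $\bar M_3\ne0$, so are the $L^1(\Omega)$-norms of $\partial_{\bar M}\chi_3$ and $\partial_{\bar M}\chi_{\rm h}$.*

**Remark 1.1.** The regularity in (2) includes that of [11, Remark 1.1]. The norms in [11] are taken over four period cells, which only increases them.

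**Remark 1.2.** The corrector depends on $\delta$, as it does in [11, Proposition 5.1]. This is unavoidable when the leading term is a growing mode. Indeed, volume preservation gives $\int_\Omega(y_3+\eta_3^0)^2=\int_\Omega y_3^2$. If $\eta^{\rm r}$ were independent of $\delta$, the coefficients of $\delta^4$ and $\delta^2$ would force $\tilde\eta^0_3=0$.

The proof in [11] follows the bootstrap method of Guo–Strauss [7]. It requires a local existence theory, a high-order energy inequality proved in four cases, two iterations to correct the initial data, and an error estimate between linear and nonlinear solutions. The present proof uses none of these. It has four steps.

1. We find a fastest growing mode $e^{\Lambda t+{\rm i}k_0\cdot y_{\rm h}}$ and estimate the ordinary differential equations that govern its harmonics.
2. We construct an exact solution as a series in $e^{\Lambda t}$ by one contraction. The $n$-th term has horizontal frequencies at most $n|k_0|$, while passing from $u$ to $\eta$ divides it by $n\Lambda$. Hence $\nabla_{\rm h}\eta$ is as regular as $u$, and the curvature term loses no derivative.
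3. We compare an arbitrary strong solution with this one and obtain uniqueness.
4. We read off the initial data and the escape time from the first term of the series.

Expansion in powers of a growing mode is Grenier's method [4]. Grenier–Nguyen [5, 6] summed such expansions using generator functions. The closest scheme is that of Bian [1], who sums a double series for first-order systems in analytic spaces, offsets a derivative by a factor $1/n$ from the resolvent, and then translates in time. Weighted $\ell^1$ algebras of Fourier–Taylor series are used to parameterize unstable manifolds in [13]. For recent constructions of unstable manifolds of other fluid models, see [2, 12, 16]. Our choice of $\Lambda$ is a variant of the variational method of Guo–Tice [8], and the third step is in the spirit of weak–strong uniqueness [3]. No theorem from these papers or from [11] is used in the proof.

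Section 2 recalls the applications. Sections 3–6 carry out the four steps, and Section 7 contains the auxiliary tools.

## 2. Applications

As explained in [11, Section 2], problem (1.1) describes viscoelastic fluids when $\bar M=0$, non-resistive MHD fluids when $\kappa=0$, and pure viscous fluids when both vanish.

In the last case the hypothesis of Theorem 1.1 holds for $0\le\vartheta<g[\![\rho]\!]\max\{L_1^2,L_2^2\}$. If $L_1\ge L_2$, for example, take

$$
w=\big(L_1b'(y_3)\cos(y_1/L_1),\,0,\,b(y_3)\sin(y_1/L_1)\big),\qquad b\in C_c^\infty(-l,\tau),\quad b(0)=1.
$$

The Eulerian versions of these results are deduced from Theorem 1.1 by a change of variables in [11, Section 8], which we do not repeat.

## 3. Linear instability

### 3.1. The problem for one mode

Let $s>0$ and $k\in\Gamma:=L_1^{-1}\mathbb Z\times L_2^{-1}\mathbb Z$. We insert $(\eta,u,q)=e^{st+{\rm i}k\cdot y_{\rm h}}(U/s,U,Q)(y_3)$ into (1.3) and regard the right sides as given. On functions of $y_3$ we write $\nabla=({\rm i}k,\partial_3)$ and $\|\cdot\|=\|\cdot\|_{L^2(J)}$. With

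$$
P_s(U)=(\mu+\kappa\rho/s)\mathbb DU+s^{-1}\partial_{\bar M}U\otimes\bar M,
$$

the problem is

$$
\begin{cases}
s\rho U+\nabla Q-\operatorname{div}P_s(U)=f,\quad \operatorname{div}U=r:=\operatorname{div}G\quad\text{in }J,\\
[\![Qe_3-P_s(U)e_3]\!]-s^{-1}(g[\![\rho]\!]-\vartheta|k|^2)U_3(0)e_3=h,\\
[\![U]\!]=0,\quad U(-l)=U(\tau)=0,\quad\text{and } Q(0-)=0\text{ if }k=0.
\end{cases}\tag{3.1}
$$

The data satisfy $f\in L^2(J)$, $G,r\in H^1(J)$, $G_3\in H^1_0(-l,\tau)$ and $h\in\mathbb C^3$. We seek $(U,Q)\in H^2(J)\times H^1(J)$.

The first line of (3.1) is equivalent to

$$
U_3'=r-{\rm i}k\cdot U_{\rm h},\qquad \nabla Q-\mu_sU''=R, \tag{3.2}
$$

where $\mu_s=\mu+(\kappa\rho+\bar M_3^2)/s$ and

$$
R=f-s\rho U+\Big(\mu+\frac{\kappa\rho}s\Big)(\nabla r-|k|^2U)+\frac{2{\rm i}\bar M_3(\bar M_{\rm h}\cdot k)U'-(\bar M_{\rm h}\cdot k)^2U}{s}.
$$

**Lemma 3.1.** *If every solution of (3.1) with zero data has $U=0$, then (3.1) is uniquely solvable for all data, and*

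$$
\|U\|_{H^2(J)}+\|Q\|_{H^1(J)}\le C_{s,k}\big(\|f\|+\|r\|_{H^1(J)}+|h|\big).
$$

*Proof.* After substituting $U_3''=r'-{\rm i}k\cdot U_{\rm h}'$, (3.2) is a first-order system with constant coefficients for $(U_{\rm h},U_{\rm h}',U_3,Q)\in\mathbb C^6$ in each layer. Its general solution has twelve free constants, and (3.1) imposes twelve linear conditions. When $k=0$, the function $U_3-G_3$ is constant in each layer, so $U_3(\tau)=0$ is redundant and $Q(0-)=0$ takes its place.

With zero data, $U=0$ implies $Q=0$. The square linear system for the constants is therefore invertible. ∎

On $H^1_0(-l,\tau;\mathbb C^3)$ define the Hermitian forms

$$
E_k(U,V)=\int_J\Big(\frac{\kappa\rho}2\mathbb DU:\overline{\mathbb DV}+\partial_{\bar M}U\cdot\overline{\partial_{\bar M}V}\Big)+(\vartheta|k|^2-g[\![\rho]\!])U_3(0)\overline{V_3(0)},
$$

$$
\mathfrak a_s(U,V)=\int_J\Big(s\rho U\cdot\overline V+\frac\mu2\mathbb DU:\overline{\mathbb DV}\Big)+\frac1sE_k(U,V).
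$$

Integration by parts gives Korn's identity $\frac12\|\mathbb DU\|^2=\|\nabla U\|^2+\|\operatorname{div}U\|^2$. It also shows that solutions of (3.1) satisfy

$$
\mathfrak a_s(U,V)=\int_J\big(f\cdot\overline V+Q\,\overline{\operatorname{div}V}\big)+h\cdot\overline{V(0)}. \tag{3.3}
$$

### 3.2. A fastest growing mode

**Proposition 3.1.** *Under the hypothesis of Theorem 1.1 there are $\Lambda>0$ and $k_0\in\Gamma\setminus\{0\}$ with these properties.*

*(1) Problem (3.1) is uniquely solvable for all $s>\Lambda$ and $k\in\Gamma$.*

*(2) For $(s,k)=(\Lambda,k_0)$ and zero data, it has a solution $(\tilde U,\tilde Q)$, smooth in each closed layer, with $\tilde U_3(0)\neq0$.*

*Proof.* Let $\mathcal V_k=\{W\in H^1_0(-l,\tau;\mathbb C^3):\operatorname{div}W=0\}$. Define $\Lambda$ as the supremum of those $s>0$ for which $\mathfrak a_s(W,W)<0$ for some $k$ and some $W\in\mathcal V_k$. By Parseval's identity, some Fourier coefficient $w_k\in\mathcal V_k$ of $w$ has $E_k(w_k,w_k)<0$. Thus all small $s$ qualify, and $\Lambda>0$.

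Suppose that $0\ne W\in\mathcal V_k$ and $\mathfrak a_s(W,W)\le0$. Then

$$
s^2\|W\|^2+s|k|^2\|W\|^2+s\|W'\|^2\lesssim|W_3(0)|^2\le2\|W\|\|W'\|. \tag{3.4}
$$

Hence $s^{3/2}+s|k|\lesssim1$, so $\Lambda<\infty$. Also $W_3(0)\ne0$, which forces $k\neq0$.

For $W\ne0$ the function $s\mapsto s\,\mathfrak a_s(W,W)$ is continuous and strictly increasing. So on every $\mathcal V_k$ the form $\mathfrak a_\Lambda$ is nonnegative, and $\mathfrak a_s$ is positive definite for $s>\Lambda$. Now (3.3) and Lemma 3.1 give (1).

Choose $s_i\to\Lambda$ and $W^i\in\mathcal V_{k_i}$ with $\mathfrak a_{s_i}(W^i,W^i)<0$ and $W^i_3(0)=1$. By (3.4), along a subsequence $k_i$ equals a fixed $k_0\ne0$ and $W^i\rightharpoonup W$ in $H^1$. Then $W_3(0)=1$, and lower semicontinuity gives $\mathfrak a_\Lambda(W,W)=0$. By the Cauchy–Schwarz inequality, $\mathfrak a_\Lambda(U,W)=0$ for all $U\in\mathcal V_{k_0}$.

Consequently (3.1) has no solution at $(\Lambda,k_0)$ for the data $(f,G,h)=(W,0,0)$, since (3.3) would give $\|W\|^2=0$. By Lemma 3.1 there is a solution with zero data and $\tilde U\ne0$. It is smooth because it solves an ordinary differential system with constant coefficients. Finally, (3.3) and (3.4) give $\tilde U_3(0)\neq0$. ∎

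We set

$$
(\tilde u^0,\tilde q^0)=2\operatorname{Re}\big(e^{{\rm i}k_0\cdot y_{\rm h}}(\tilde U,\tilde Q)\big),\qquad \tilde\eta^0=\tilde u^0/\Lambda.
$$

### 3.3. A uniform estimate for the harmonics

For integers $n\ge1$ and $|j|\le n$, put

$$
s=n\Lambda,\qquad k=jk_0,\qquad \omega=\omega_{nj}=\sqrt n+|j|.
$$

Then $\omega^2$ is comparable to $s+|k|^2$, and

$$
|k|\lesssim\omega\lesssim s. \tag{3.5}
$$

We use the norms $\|U\|_{m,\omega}=\sum_{i=0}^m\omega^{m-i}\|U^{(i)}\|$. By interpolation they are equivalent to $\|U\|_{H^m(J)}+\omega^m\|U\|$, uniformly in $\omega\ge1$. The inequality $\|U\|_{L^\infty}^2\lesssim\|U\|^2+\|U\|\|U'\|$ gives

$$
\omega^{1/2}\|U\|_{L^\infty}\lesssim\|U\|_{1,\omega}. \tag{3.6}
$$

**Proposition 3.2.** *Uniformly in $n\ge2$ and $|j|\le n$, the solution of (3.1) satisfies*

$$
\|U\|_{4,\omega}+\|\nabla Q\|_{2,\omega}+\omega^{5/2}|[\![Q]\!]|\lesssim\|f\|_{2,\omega}+\|r\|_{3,\omega}+\omega^4\|G\|+\omega^{5/2}|h|. \tag{3.7}
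$$

*Proof.* Put

$$
\begin{gathered}
D=\|f\|+\|r\|_{1,\omega}+\omega^2\|G\|+\omega^{1/2}|h|,\qquad X=\omega\|U\|_{1,\omega},\\
Y=\|U\|_{2,\omega}+\|\nabla Q\|+\omega^{1/2}|[\![Q]\!]|.
\end{gathered}
$$

(1) *We show that $Y\lesssim X+D$.* Clearly $\|R\|\lesssim X+D$. By (3.2), the same bound holds for $U_3''$ and then for $Q'$.

To bound $kQ$ when $k\ne0$, divide each layer into intervals $K$ of length comparable to $1/|k|$. Let $b_K\ge0$ be a rescaled bump function supported in $K$, with integral one. Testing ${\rm i}kQ=\mu_sU_{\rm h}''+R_{\rm h}$ with $b_K$ and integrating by parts once gives

$$
|k|^{1/2}\Big|\int b_KQ\Big|\lesssim|k|\|U'\|_{L^2(K)}+\|R\|_{L^2(K)}.
$$

Poincaré's inequality on $K$ then yields

$$
|k|\|Q\|_{L^2(K)}\lesssim\|Q'\|_{L^2(K)}+|k|\|U'\|_{L^2(K)}+\|R\|_{L^2(K)}.
$$

Summing the squares, we get $\|kQ\|\lesssim X+D$. By (3.2), $U_{\rm h}''$ obeys the same bound.

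Since $|k|^2/s\lesssim\omega$ by (3.5), the stress condition gives

$$
|[\![Q]\!]|\lesssim|h|+\|U'\|_{L^\infty}+\omega\|U\|_{L^\infty}.
$$

Together with (3.6), this proves $Y\lesssim X+D$.

(2) *We show that $Y\lesssim D$.* For any finite set of pairs $(n,j)$ this follows from Lemma 3.1. We may therefore assume that $n$ is large. The only negative term in $\mathfrak a_s(U,U)$ is $-s^{-1}g[\![\rho]\!]|U_3(0)|^2$, so Korn's identity and (3.6) give $\mathfrak a_s(U,U)\gtrsim\|U\|_{1,\omega}^2$.

Take $V=U$ in (3.3) and use

$$
\int_JQ\,\overline{\operatorname{div}G}=-\int_J\nabla Q\cdot\overline G-[\![Q]\!]\overline{G_3(0)}.
$$

Because $G_3'=r-{\rm i}k\cdot G_{\rm h}$, (3.6) gives $\omega^{3/2}|G_3(0)|\lesssim D$. Therefore

$$
X^2\lesssim\omega^2\big(\|f\|\|U\|+|h||U(0)|+\|\nabla Q\|\|G\|+|[\![Q]\!]||G_3(0)|\big)\lesssim DY.
$$

With step (1), this gives $Y\lesssim D$.

(3) *Higher derivatives.* Let $Y_m=\|U\|_{m+2,\omega}+\|\nabla Q\|_{m,\omega}$. For $m=1,2$, the $L^2$-norms of $R^{(m)}$, $kQ^{(m)}$ and $U_3^{(m+2)}=(r-{\rm i}k\cdot U_{\rm h})^{(m+1)}$ are bounded by a constant times

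$$
\omega Y_{m-1}+\|f\|_{m,\omega}+\|r\|_{m+1,\omega}.
$$

Differentiating the second equation of (3.2) $m$ times gives the same bound for $Q^{(m+1)}$ and $U_{\rm h}^{(m+2)}$, and hence for $Y_m$. Combined with step (2), this proves (3.7). ∎

## 4. Construction of nonlinear solutions

**Proposition 4.1.** *There are $a>0$ and real functions $(u_n,q_n)\in H^4_0\times H^3$, $n\geq 1$, with the following properties. The pair $(u_n,q_n)$ is a trigonometric polynomial of degree at most $n$ in $k_0\cdot y_{\rm h}$, with coefficients depending on $y_3$, and*

$$
(u_1,q_1)=(\tilde u^0,\tilde q^0),\qquad \sum_{n\ge1}a^n(\|u_n\|_4+\|q_n\|_3)<\infty.
$$

*For every $\delta>0$, the sum*

$$
(\eta,u,q)(t)=\sum_{n\ge1}(\delta e^{\Lambda t})^n\Big(\frac{u_n}{n\Lambda},u_n,q_n\Big) \tag{4.1}
$$

*satisfies (1.1) and $\det\nabla\zeta=1$ for all $t\in\mathbb R$ with $\delta e^{\Lambda t}\le a$.*

*Proof.* (1) *Algebras of series.* Consider formal series

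$$
F=\sum_{n\ge1}\sum_{|j|\le n}e^{n\Lambda t+{\rm i}jk_0\cdot y_{\rm h}}F_{nj}(y_3),\qquad F_{n,-j}=\overline{F_{nj}}.
$$

Define Banach spaces $\mathcal X^m$, $\mathcal Z$ and, for series on $\Sigma$, $\mathcal Y$ by

$$
\begin{gathered}
\|F\|_{\mathcal X^m}=\sum\|F_{nj}\|_{m,\omega_{nj}},\qquad
\|F\|_{\mathcal Y}=\sum\omega_{nj}^{5/2}|F_{nj}|,\\
\|F\|_{\mathcal Z}=\sum\big(\|F_{nj}\|_{H^1(J)}+\omega_{nj}^4\|F_{nj}\|\big).
\end{gathered}
$$

Multiplication is bounded on $\mathcal X^m$ for $m\ge1$, on $\mathcal Y$ and on $\mathcal Z$. Indeed, the index set is closed under addition, $H^m(J)$ is an algebra, and

$$
\omega_{n+n',j+j'}\le2\max\{\omega_{nj},\omega_{n'j'}\}.
$$

In the weighted $L^2$-norm of a product, we place the factor with the smaller weight in $L^\infty(J)\supset H^1(J)$.

Moreover, $\nabla:\mathcal X^{m+1}\to\mathcal X^m$ is bounded, and $\mathcal X^4\subset\mathcal Z$. By (3.6), both traces on $\Sigma$ are bounded from $\mathcal X^3$ to $\mathcal Y$.

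Given $u\in\mathcal X^4$, define $\eta$ by $\eta_{nj}=u_{nj}/(n\Lambda)$. By (3.5) this division gains one factor $\omega_{nj}$. Hence

$$
\|\eta\|_{\mathcal X^4}+\|\nabla\eta\|_{\mathcal Z}+\|\nabla_{\rm h}^2\eta\|_{\mathcal X^3}\lesssim\|u\|_{\mathcal X^4}. \tag{4.2}
$$

(2) *The nonlinear terms.* Let $\mathcal U$ be the Banach space of pairs of series $z=(u,q)$ with $u_{nj}\in H^1_0(-l,\tau)$, $q_{n0}(0-)=0$ and

$$
\|z\|_{\mathcal U}=\|u\|_{\mathcal X^4}+\|\nabla q\|_{\mathcal X^2}+\|[\![q]\!]\|_{\mathcal Y}<\infty.
$$

This norm controls $\sum\|q_{nj}\|_{H^3(J)}$. For small $z$, (4.2) places the terms of (1.4) as follows.

- $P-P_0$ and $\operatorname{div}G$ are polynomials in $\nabla\eta,\nabla u\in\mathcal X^3$. Thus $\operatorname{div}G\in\mathcal X^3$ and $f\in\mathcal X^2$.
- $G$ is a polynomial in $\nabla\eta,u\in\mathcal Z$, so $G\in\mathcal Z$. The coefficients of $G_3=-u\cdot\tilde{\mathcal A}e_3$ lie in $H^1_0(-l,\tau)$, because $\tilde{\mathcal A}e_3$ involves only $\nabla_{\rm h}\eta$.
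- In $H-\Delta_{\rm h}\eta_3=(\gamma^{ij}\nu-\delta_{ij}e_3)\cdot\partial_i\partial_j\eta$, the bracket is a convergent power series in $\nabla_{\rm h}\eta$ with no constant term. Thus $H-\Delta_{\rm h}\eta_3$ and $H$ lie in $\mathcal X^3$, and $h\in\mathcal Y$.

All the expressions in (1.4) are at least quadratic in $z$. They therefore contain only terms with $n\ge2$. By the algebra properties, their Lipschitz constants in these norms are $O(\varrho)$ on a ball of small radius $\varrho$ in $\mathcal U$.

(3) *The fixed point.* Define $\Phi(z)$ by solving (3.1) with the data $(f_{nj},G_{nj},h_{nj})$ for each $n\ge2$ and $|j|\le n$. Complex conjugation exchanges the problems for $j$ and $-j$, so $\Phi(z)$ is real. Summing (3.7) gives $\Phi(0)=0$ and

$$
\|\Phi(z)-\Phi(z')\|_{\mathcal U}\lesssim(\|z\|_{\mathcal U}+\|z'\|_{\mathcal U})\|z-z'\|_{\mathcal U}
$$

near the origin. Let $z_1=e^{\Lambda t}(\tilde u^0,\tilde q^0)$. For small $a>0$, the map $z\mapsto az_1+\Phi(z)$ is a contraction of the closed ball of radius $2a\|z_1\|_{\mathcal U}$. Its fixed point solves (1.3)–(1.4) term by term.

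For $t\le0$, the series for $(\eta,u,q,u_t)$ converge absolutely in $H^4\times H^4\times H^3\times H^2$. Formal products are then pointwise products, so the sums solve (1.2). Also

$$
\partial_t\det\nabla\zeta=\mathcal A:\nabla u=0,
$$

and $\nabla\eta\to0$ uniformly as $t\to-\infty$. Hence $\det\nabla\zeta=1$, and (1.1) holds.

Write the $n$-th term of the fixed point as $a^ne^{n\Lambda t}(u_n,q_n)$. Replacing $t$ by $t+\Lambda^{-1}\ln(\delta/a)$ gives (4.1). ∎

## 5. Uniqueness of strong solutions

**Proposition 5.1.** *There is $\beta>0$ with the following property. Let $(\eta,u,q)$ be a strong solution on $[0,T]$ such that*

$$
\|(\eta,u,u_t)\|_4+\|q\|_3+\|(\eta,u)\|_{C^4(\Sigma)}\le\beta\quad\text{on }[0,T]. \tag{5.1}
$$

*Then every strong solution $(\hat\eta,\hat u,\hat q)$ with the same initial data has $(\hat\eta,\hat u)=(\eta,u)$, and $\hat q-q$ depends only on $t$.*

*Proof.* If the solutions agree at some time, then $\|\hat\eta\|_3+\|\hat u\|_2\le3\beta$ for a short time afterwards. By continuity, it suffices to prove agreement on an interval where this bound holds and the initial values coincide.

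Hats denote quantities built from the second solution. With $|D|=(-\Delta_{\rm h})^{1/2}$, put

$$
\xi=\hat\eta-\eta,\qquad w=\hat u-u,\qquad \psi=(\xi\cdot\nu)|_\Sigma,
$$

$$
A=\|w\|_1,\qquad B=\vartheta\big||D|^{3/2}\psi\big|_0,\qquad Z=\|w\|_0+\|\xi\|_1 .
$$

By (5.1), $\nu-e_3$ and $\nu_t$ are $O(\beta)$ in $C^3(\Sigma)$. Hence

$$
|\psi|_{1/2}\lesssim\|\xi\|_1,\qquad|\psi_t-w_3|_{1/2}\lesssim\beta(A+Z). \tag{5.2}
$$

(1) *The equation for the difference.* We decompose

$$
\hat H-H=\hat\gamma^{ij}\nu\cdot\partial_i\partial_j\xi+\hat\gamma^{ij}(\hat\nu-\nu)\cdot\partial_i\partial_j\xi+(\hat\gamma^{ij}\hat\nu-\gamma^{ij}\nu)\cdot\partial_i\partial_j\eta
$$

and estimate the three terms in $H^{-1/2}(\Sigma)$ by the product rules (7.1).

- By Leibniz's rule, the first term is $\Delta_{\rm h}\psi+O(\beta|\psi|_{3/2}+Z)$.
- The component of $\nu$ orthogonal to $\hat\nu$ is $\hat\gamma^{ij}(\nu\cdot\partial_i\xi)\partial_j\hat\zeta$. Both normals are close to $e_3$, so $|\hat\nu-\nu|\lesssim|\nabla_{\rm h}\psi|+|\xi|$ pointwise. Since $|\xi|_{5/2}\lesssim\beta$, the second term is $O(\beta|\psi|_1+Z)$.
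- The third term is $\nabla_{\rm h}\xi$ times a coefficient bounded in $H^{3/2}(\Sigma)$, so it is $O(Z)$.

The last argument also gives $|(\hat{\mathcal A}-\mathcal A)e_3|_{-1/2}\lesssim Z$. Thus the right sides of the stress condition in (1.2), for the two solutions, differ by

$$
\vartheta\Delta_{\rm h}\psi\,e_3+O(\beta B+Z)\quad\text{in }H^{-1/2}(\Sigma).
$$

In $\Omega$, the boundedness of $\nabla u$ gives the pointwise estimate

$$
|\hat P-P-\mu\mathbb Dw|\lesssim\beta|\nabla w|+|\nabla\xi|.
$$

Now test the difference of the momentum equations with any $\varphi\in H^1_0$ such that $\hat{\mathcal A}:\nabla\varphi=0$. The pressure $\hat q$ drops out. The other pressure contributes $q(\mathcal A-\hat{\mathcal A}):\nabla\varphi$, where $q$ is bounded. We obtain

$$
\Big|\int_\Omega\Big(\rho w_t\cdot\varphi+\frac\mu2\mathbb Dw:\mathbb D\varphi\Big)-\vartheta\int_\Sigma\Delta_{\rm h}\psi\,\varphi_3\Big|\lesssim(\beta A+\beta B+Z)\|\varphi\|_1. \tag{5.3}
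$$

(2) *The test function.* Let $\mathcal L$ and $\mathcal B$ be the operators of Lemma 7.1, and put $\Psi=\vartheta\mathcal L\psi$. This divergence-free field will provide control of $B$. By (5.2),

$$
-\vartheta\int_\Sigma\Delta_{\rm h}\psi\,\Psi_3=B^2,\qquad\|\Psi\|_1\lesssim B,\qquad\|\Psi\|_0\lesssim\|\xi\|_1,\qquad\|\Psi_t\|_0\lesssim A+Z. \tag{5.4}
$$

Let $0<\lambda\le1$; the constants below do not depend on $\lambda$. Since $\hat{\mathcal A}:\nabla\hat u=\mathcal A:\nabla u=0$,

$$
\hat{\mathcal A}:\nabla(w+\lambda\Psi)=\operatorname{div}F,\qquad F:=(\mathcal A-\hat{\mathcal A})^{\rm T}u+\lambda(\hat{\mathcal A}-I)^{\rm T}\Psi .
$$

Here $F\in H^1$ and $F_3\in H^1_0$. We use $\operatorname{div}\mathcal A=\operatorname{div}\hat{\mathcal A}=0$, the bound $\|\hat{\mathcal A}_t\|_{L^3}\lesssim\beta$, and the embedding $H^1\subset L^6$. They give

$$
\|F\|_0\lesssim\|\xi\|_1,\qquad\|\operatorname{div}F\|_0\lesssim\beta(B+Z),\qquad\|F_t\|_0\lesssim A+B+Z.
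$$

For small $\beta$, the equation

$$
X=\mathcal B\big(F-(\hat{\mathcal A}-I)^{\rm T}X\big)
$$

has a unique solution in $H^1_0$, by contraction. It satisfies $\hat{\mathcal A}:\nabla X=\operatorname{div}F$ and

$$
\|X\|_0\lesssim\|\xi\|_1,\qquad\|X\|_1\lesssim\beta(B+Z),\qquad\|X_t\|_0\lesssim A+B+Z. \tag{5.5}
$$

For the last bound, subtract the equations for $X$ at two times and use the boundedness of $\mathcal B$ on $L^2$. This shows that $X$ is Lipschitz in time with values in $L^2$, and that

$$
\|X_t\|_0\lesssim\|F_t\|_0+\|\hat{\mathcal A}_t\|_{L^3}\|X\|_{L^6}.
$$

With $V=\lambda\Psi-X$, the field $\varphi=w+V$ is therefore admissible in (5.3).

(3) *The energy inequality.* Since $\|V\|_0\lesssim\|\xi\|_1$, we can fix a constant $C_0$ such that

$$
\mathcal E:=\int_\Omega\rho\Big(\frac{|w|^2}2+w\cdot V\Big)+\frac\vartheta2|\nabla_{\rm h}\psi|_0^2+C_0\|\xi\|_1^2\gtrsim Z^2.
$$

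By Korn's identity, (5.2), (5.4) and (5.5), the three terms on the left of (5.3) satisfy

$$
\begin{aligned}
\int_\Omega\rho w_t\cdot\varphi&\ge\frac{\rm d}{{\rm d}t}\int_\Omega\rho\Big(\frac{|w|^2}2+w\cdot V\Big)-CZ(A+B+Z),\\
\int_\Omega\frac\mu2\mathbb Dw:\mathbb D\varphi&\ge cA^2-CA(\lambda B+\beta B+Z),\\
-\vartheta\int_\Sigma\Delta_{\rm h}\psi\,\varphi_3&\ge\frac\vartheta2\frac{\rm d}{{\rm d}t}|\nabla_{\rm h}\psi|_0^2+\lambda B^2-C\beta B(A+B+Z).
\end{aligned}
$$

Also $\|\varphi\|_1\lesssim A+B+Z$ and $\frac{\rm d}{{\rm d}t}\|\xi\|_1^2\le2ZA$. Hence

$$
\mathcal E'+cA^2+\lambda B^2\le C\lambda AB+C\beta(A+B)^2+CZ(A+B+Z).
$$

Choose first $\lambda$ and then $\beta$ small. Young's inequality gives $\mathcal E'\lesssim Z^2\lesssim\mathcal E$. Since $\mathcal E$ vanishes initially, $\xi=w=0$.

Finally, (1.2) gives $\nabla(\hat q-q)=0$ and $[\![\hat q-q]\!]=0$. ∎

## 6. Existence of escape times

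We now prove Theorem 1.1. Let $(\eta,u,q)$ be the solution (4.1), and write $\sigma=\delta e^{\Lambda t}$. For $\sigma\le a/2$,

$$
\|(\eta,u,q)-\sigma(\tilde\eta^0,\tilde u^0,\tilde q^0)\|_{H^4\times H^4\times H^3}\lesssim\sigma^2. \tag{6.1}
$$

Each derivative in $t$ or $y_{\rm h}$ multiplies the norm of the $n$-th term by at most $Cn$. So the solution is smooth in these variables, and the left side of (5.1) is $O(\sigma)$.

(1) *Admissibility.* Extended by zero outside the slab, $\eta$ is $O(\sigma)$ in $W^{1,\infty}(\mathbb R^3)$. For small $\sigma$, the contraction principle shows that $y\mapsto y+\eta$ is a bi-Lipschitz bijection of $\mathbb R^3$. It fixes every point outside the open slab, so it maps the slab onto itself. Likewise $\zeta_{\rm h}(\cdot,0)$ is a bijection of $\mathbb R^2$, with Jacobian $1+O(\sigma)$.

The inverse function theorem gives the diffeomorphism properties. The inclusions for the sets $\mathcal T^c$ hold once $|\eta_i|<\pi L_i/2$ for $i=1,2$. Thus $\eta\in H^{4,1}_{0,*}$ for small $\sigma$.

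(2) *Lower bounds.* A function in $H^1_0$ is zero if its derivative in a fixed non-horizontal direction is zero. We know that $\tilde u^0_3\not\equiv0$ on $\Sigma$. Therefore $\operatorname{div}_{\rm h}\tilde u^0_{\rm h}=-\partial_3\tilde u^0_3\not\equiv0$, and hence $\tilde u^0_{\rm h}\not\equiv0$ and $\partial_3\tilde u^0_{\rm h}\not\equiv0$. If $\bar M_3\ne0$, then also $\partial_{\bar M}\tilde u^0_3\not\equiv0$ and $\partial_{\bar M}\tilde u^0_{\rm h}\not\equiv0$.

Let $m_0>0$ be the least of the norms in Theorem 1.1(3), evaluated with $\mathcal A=I$ and $\chi=\tilde\eta^0$ or $\tilde u^0$. By (6.1) and $\|\tilde{\mathcal A}\|_{L^\infty}\lesssim\sigma$, each of these norms for the solution is at least $m_0\sigma-C\sigma^2$. For small $\sigma$ this is at least $m_0\sigma/2$.

(3) *Choice of constants.* Fix $\delta_0\in(0,a/4]$ so small that (5.1) and the conclusions of steps (1) and (2) hold whenever $\sigma\le2\delta_0$. For $\delta\in(0,\delta_0)$, put

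$$
\epsilon=\frac{m_0\delta_0}8,\qquad T=\frac1\Lambda\ln\frac{2\delta_0}\delta,\qquad(\eta^{\rm r},u^{\rm r},q^{\rm r})=\sum_{n\ge2}\delta^{n-2}\Big(\frac{u_n}{n\Lambda},u_n,q_n\Big).
$$

The corrector is bounded uniformly in $\delta$ by Proposition 4.1. The triple $(\eta^0,u^0,q^0)$ is the value at $t=0$ of a solution that is smooth in time, so it satisfies the compatibility conditions. This proves assertion (1).

On $[0,T]$ we have $\sigma\le2\delta_0$, so Propositions 4.1 and 5.1 give assertion (2). At $t=T^\delta$ we have $\sigma=\delta_0$, and every norm in assertion (3) is at least $m_0\delta_0/2=4\epsilon$. This completes the proof of Theorem 1.1. ∎

## 7. Appendix

Section 5 uses two classical Sobolev facts on the two-dimensional torus. First, $H^{3/2}$ is a Banach algebra that multiplies $H^{1/2}$ and, by duality, $H^{-1/2}$. Second, $H^{1/2}\subset L^4$, and hence $L^{4/3}\subset H^{-1/2}$. Thus

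$$
|\phi_1\phi_2|_{\pm1/2}\lesssim|\phi_1|_{3/2}|\phi_2|_{\pm1/2},\qquad|\phi_1\phi_2|_{-1/2}\lesssim|\phi_1|_{1/2}|\phi_2|_0. \tag{7.1}
$$

It also uses a divergence-free extension and a right inverse of the divergence of Bogovskiĭ type. Both are standard, and in a slab they can be written explicitly.

**Lemma 7.1.** *(1) There is a linear map $\mathcal L:H^{3/2}(\Sigma)\to H^1_\sigma$ such that $(\mathcal L\phi)_3=|D|\phi$ on $\Sigma$ and*

$$
\|\mathcal L\phi\|_m\lesssim\big||D|^{m+1/2}\phi\big|_0,\qquad m=0,1.
$$

*(2) There is a bounded linear operator $\mathcal B$ on $L^2(\Omega;\mathbb R^3)$ such that, whenever $F\in H^1$ and $F_3\in H^1_0$,*

$$
\mathcal BF\in H^1_0,\qquad\operatorname{div}\mathcal BF=\operatorname{div}F,\qquad\|\mathcal BF\|_1\lesssim\|\operatorname{div}F\|_0.
$$

*Proof.* Let $c\in\{-l,0,\tau\}$ and let $b\in C_c^\infty(\mathbb R)$ be real. For $\phi=\sum\phi_ke^{{\rm i}k\cdot y_{\rm h}}$, set

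$$
\mathcal L_{b,c}\phi=\sum_{k\in\Gamma\setminus\{0\}}\phi_ke^{{\rm i}k\cdot y_{\rm h}}\Big({\rm i}k\,b'\big(|k|(y_3-c)\big),\ |k|\,b\big(|k|(y_3-c)\big)\Big).
$$

This field is divergence-free and equals $(b'(0)\nabla_{\rm h}\phi,\,b(0)|D|\phi)$ at $y_3=c$. If $b$ is supported close enough to $0$, it vanishes at the other two levels. Parseval's identity and scaling in $y_3$ show that it obeys the bounds in (1). Taking $c=0$ and $b(0)=1$ proves (1).

For (2), let $S=\mathbb T\times(-l,\tau)$. Let $\nabla\phi$ be the orthogonal projection of $F$ onto $\nabla H^1(S)$, with $\phi$ of mean zero. Take $b(0)=0$ and $b'(0)=1$, and define

$$
\mathcal BF=\nabla\phi-\mathcal L_{b,-l}\big(\phi|_{y_3=-l}\big)-\mathcal L_{b,\tau}\big(\phi|_{y_3=\tau}\big).
$$

The trace theorem gives $\|\mathcal BF\|_0\lesssim\|F\|_0$.

If $F\in H^1$ and $F_3\in H^1_0$, then $\Delta\phi=\operatorname{div}F$ in $S$ and $\partial_3\phi=0$ on $\Sigma_-^+$. A Fourier–cosine expansion gives $\|\phi\|_{H^2(S)}\lesssim\|\operatorname{div}F\|_0$. The two corrections are divergence-free, are bounded in $H^1$ by $C\|\phi\|_{H^2(S)}$, and cancel the remaining trace $\nabla_{\rm h}\phi$ on $\Sigma_-^+$. This proves (2). ∎
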